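\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{restated}[1]{\renewcommand{\theoremname}{Theorem~\ref{#1}}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title[Elementary Proofs for an Alexander Polynomial Refinement]{Elementary Proofs of Invariance and Trapezoidality for Boninger's Alexander Polynomial Refinement}
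\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boninger recently refined the Alexander polynomial of an alternating link to a four-variable invariant, and showed that four sequences of coefficients derived from it are trapezoidal. We give short proofs of both results. The trapezoidality proof only counts spanning trees: a recursion over the cycles of an Eulerian digraph takes the place of the $g$-theorem. In particular, it proves Fox's conjecture for special alternating links without convex geometry, algebraic geometry or Lorentzian polynomials. We also prove Boninger's symmetry conjecture.
\end{abstract}

\maketitle

\section{Introduction}

An oriented alternating link diagram determines a plane graph, its Tait graph, and the Alexander polynomial of the link is a weighted count of the spanning trees of this graph. By refining the weights, Boninger \cite{bon} obtained a polynomial $P\in\Z[x^{-1},y^{-1},z,w]$, which we recall in Definition \ref{def:P}. The purpose of this paper is to simplify the proofs of his two main results about $P$.

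\begin{thm}[{\cite[Theorem 4.2]{bon}}]
\label{thm:inv}
Let $K$ be an alternating link. Every alternating diagram of $K$, with every adjacent root and basepoint, gives the same polynomial $P_K$.
\end{thm}

A sequence of positive numbers is \emph{trapezoidal} if it increases strictly, then stays constant, and then decreases strictly. Any of the three stages may be absent. We read coefficient sequences from the first nonzero term to the last, and regard the empty sequence as trapezoidal.

\begin{thm}[{\cite[Theorem 1.5]{bon}}]
\label{thm:trap}
Let $K$ be an alternating link, and let $f$ be either $P_K(t^{-1},t,1,1)$ or $P_K(1,1,t^{-1},t)$. Then the even-degree coefficients of $f$ form a trapezoidal sequence, and so do the odd-degree coefficients.
\end{thm}

We also settle \cite[Conjecture 1.1]{bon}. The cases $x=y=1$ and $z=w=1$ of the following statement are \cite[Theorem 1.2]{bon}.

\begin{thm}
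\label{thm:sym}
Every alternating link $K$ satisfies $P_K(x,y,z,w)=P_K(y,x,w,z)$.
\end{thm}

\subsection{Fox's conjecture and Eulerian digraphs}

Fox \cite{fox} conjectured that the absolute values of the coefficients of the Alexander polynomial of an alternating link are trapezoidal. For special alternating links, Murasugi and Stoimenow \cite{ms03} identified these numbers with the coefficients of
\[
R_H(t)=\sum_T t^{\#\{\text{edges of $T$ pointing away from the root}\}-\#\{\text{edges of $T$ pointing toward it}\}},
\]
where $T$ runs over the spanning trees of a certain rooted Eulerian digraph $H$. Boninger reduces Theorem \ref{thm:trap} to the symmetry and trapezoidality of $R_H$ for Eulerian $H$, and this is where its difficulty lies. In terms of the quantum integers $[j]=(t^j-t^{-j})/(t-t^{-1})$, the required statement reads as follows.

\begin{thm}
\label{thm:euler}
Let $H$ be an Eulerian digraph with $n$ vertices. Then $R_H$ does not depend on the root, and
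\[
R_H=b_0[n]+b_1[n-2]+\dots+b_s[n-2s]
\]
for some $0\le s<n/2$ and positive integers $b_0,\dots,b_s$.
\end{thm}

Root independence is due to Murasugi and Stoimenow \cite{ms03}, and the symmetry of $R_H$ was proved by Hafner, M\'esz\'aros and Vidinas \cite{hmv25}. For special alternating links, trapezoidality was obtained with Lorentzian polynomials by the same three authors \cite{hmv24}, and again by K\'alm\'an, M\'esz\'aros and Postnikov \cite{kmp}. Gao and Yuan \cite{gy1} deduced the general case from the $g$-theorem, and this is the result Boninger cites. Two further proofs have appeared since. Gao and Yuan \cite{gy2} express the coefficients as mixed volumes and apply the Alexandrov--Fenchel inequality, while Setiabrata \cite{set} realizes them as the Chow class of a variety by means of a Gr\"obner degeneration. See also \cite{mset} for related polytopal work. The results of \cite{gy2,set} are stronger than Theorem \ref{thm:euler}: they give log-concavity, and for all flat vector arrangements. We do not recover this, and Theorem \ref{thm:trap} does not need it.

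\subsection{Overview of the proofs}

Our main tool is an identity which we have not seen elsewhere. If $H$ is Eulerian with $m$ edges, then
\begin{equation}
\label{eq:main}
m\,R_H=\sum_C \ell(C)\,[\ell(C)]\,R_{H/C}.
\end{equation}
The sum is over all cycles $C$ of the underlying undirected graph, and $\ell(C)$ is the number of edges pointing one way around $C$ minus the number pointing the other way. The identity comes from moving the root across a single edge. It shows by induction that $R_H$ is a nonnegative combination of quantum integers. Applying this conclusion to subdivisions of $H$ then gives the strict inequalities $b_i>0$.

Identity \eqref{eq:main} was suggested by the integral of $h$-polynomials in \cite{gy1}, together with the description of $g$-numbers as winding numbers by Lee and Welzl \cite{lee,wel}, though neither enters its proof. Sums of products of quantum integers were used in \cite{kmp} to prove trapezoidality for totally positive arrangements. Our argument for strictness is patterned on McMullen's proof of the upper bound theorem \cite{mcm}. The passage from Theorem \ref{thm:euler} to Theorem \ref{thm:trap} is Boninger's, and we include it in shortened form.

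For Theorem \ref{thm:inv} we keep Boninger's plan, which is to move the root using a kernel vector of a Kasteleyn matrix and then to check invariance under flypes. He constructs the vector by an induction over directed cuts. We write it down directly as a function of the index of a region, as Alexander \cite{alex} did for his own matrix. A suitable choice of root and basepoint then reduces a flype to a comparison of two terms.

No result of \cite{bon} is assumed. Theorem \ref{thm:inv} uses Kauffman's bijection between trees and states, and the classical theorems relating the alternating diagrams of a link. These are stated as Theorems \ref{thm:kauff} and \ref{thm:classical}. The trapezoidality argument uses no outside theorem.

\subsection{Outline}

Section \ref{sec:back} fixes notation, and Section \ref{sec:poly} describes $P$ by trees, by states and as a determinant. Sections \ref{sec:root} and \ref{sec:diagram} prove Theorem \ref{thm:inv}. The other three theorems are proved in Section \ref{sec:results}. A reader interested only in trapezoidality can go directly from Definition \ref{def:P} to Section \ref{sec:cycle}.

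\section{Background and Conventions}
\label{sec:back}

\subsection{Graphs}

Graphs may have loops and parallel edges. Cycles and spanning trees of a digraph are those of the underlying undirected graph, so a loop is a cycle of length one. A digraph is \emph{Eulerian} if it is connected and each vertex has equal in-degree and out-degree. We write $H/J$ for the result of contracting a set of edges $J$, where contracting a loop deletes it. Contractions of Eulerian digraphs are Eulerian.

\subsection{Quantum integers}

We have $[-j]=-[j]$, and $[j]=t^{j-1}+t^{j-3}+\dots+t^{1-j}$ for $j\ge1$. Any $f\in\Q[t,t^{-1}]$ with $f(t)=f(t^{-1})$ has a unique expansion
\[
f=\sum_{j\ge1}\gamma_j(f)\,[j],
\]
in which $\gamma_j(f)$ is the coefficient of $t^{j-1}$ minus the coefficient of $t^{j+1}$. Let $\mathcal C$ be the cone of those $f$ with $\gamma_j(f)\ge0$ for all $j$. It is closed under multiplication, since
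\begin{equation}
\label{eq:cg}
[a][b]=[a+b-1]+[a+b-3]+\dots+[\,|a-b|+1\,]\qquad(a,b\ge1).
\end{equation}
Call a set of integers a \emph{run} if it is empty or of the form $\{a,a+2,\dots,b\}$.

\begin{lemma}
\label{lem:run}
Let $f\in\mathcal C$. If the odd (respectively even) $j$ with $\gamma_j(f)>0$ form a run, then the even-degree (respectively odd-degree) coefficients of $f$ are trapezoidal.
\end{lemma}

\begin{proof}
Read the coefficients from the top degree toward degree zero. The successive increments are the $\gamma_j(f)$, so the sequence rises strictly along the run and is constant afterwards. The negative degrees mirror the positive ones.
\end{proof}

\subsection{Link diagrams}

\begin{conv}
As in \cite{bon}, links are oriented and non-split. Diagrams lie on $S^2$ and are connected.
\end{conv}

The crossings cut a diagram into \emph{arcs}, and the diagram cuts $S^2$ into \emph{regions}. Two regions are \emph{adjacent} if they are the two sides of an arc. Each crossing $c$ has four \emph{corners}. The \emph{north} corner lies between the two outgoing arcs and the \emph{south} corner between the two incoming arcs; the other two are \emph{west} and \emph{east} accordingly. We denote the regions containing these corners by $N_c$, $S_c$, $W_c$ and $E_c$.

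\begin{lemma}
\label{lem:balance}
Every region contains as many north corners as south corners.
\end{lemma}

\begin{proof}
Along the boundary of the region, north corners are the sources of the orientation and south corners are the sinks. Sources and sinks on a circle alternate.
\end{proof}

Winding numbers assign to each region an integer \emph{index}, which increases by one from the right side of any arc to its left side \cite{alex}. Thus at each crossing $c$ there is an integer $k$ with
\begin{equation}
\label{eq:index}
\ind N_c=\ind S_c=k,\qquad \ind W_c=k+1,\qquad \ind E_c=k-1.
\end{equation}
An alternating diagram has a checkerboard shading in which every overstrand, when turned counterclockwise, sweeps out the shaded corners. This is the shading used in \cite{bon}. In it, \emph{$N_c$ and $S_c$ are shaded exactly when $c$ is positive}. We shift the index so that the shaded regions are the even ones.

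\section{The Four-Variable Polynomial}
\label{sec:poly}

\subsection{Definition}

Let $D$ be an alternating diagram. Its \emph{Tait graph} $G$ has the shaded regions as vertices and one edge through each crossing. The unshaded regions give the dual graph $G^*$ in the same way. If $T$ is a spanning tree of $G$, the crossings not used by $T$ give a spanning tree $T^*$ of $G^*$.

Of the two edges through a crossing $c$, one runs from $S_c$ to $N_c$. We direct it this way and call it an \emph{arrow}. The arrows of $G$ lie at the positive crossings, and those of $G^*$ at the negative crossings.

\begin{defn}[{\cite[Definition 4.1]{bon}}]
\label{def:P}
Choose a shaded region $r$, the \emph{root}, and an adjacent region $q$, the \emph{basepoint}. For a spanning tree $T$ of $G$, let $\iota_+(T)$ and $\overline\iota_+(T)$ count the arrows of $T$ pointing away from $r$ and toward $r$ respectively. Let $\varepsilon_-(T)$ and $\overline\varepsilon_-(T)$ count the arrows of $T^*$ pointing away from $q$ and toward $q$. Set
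\[
P_{(D,r,q)}=\sum_T x^{-\iota_+(T)}\,y^{-\overline\iota_+(T)}\,z^{\varepsilon_-(T)}\,w^{\overline\varepsilon_-(T)}.
\]
\end{defn}

Boninger phrases $\varepsilon_-$ slightly differently. He directs the edge of $G$ at a negative crossing from east to west, and counts it if it lies outside $T$ and its fundamental cycle runs counterclockwise around $q$. This says that $q$ is on the south side of that cycle, which is to say that the arrow in $T^*$ points away from $q$.

\subsection{States and determinants}

Put $(\alpha_c,\beta_c)=(x^{-1},y^{-1})$ if $c$ is positive and $(\alpha_c,\beta_c)=(z,w)$ if $c$ is negative. Give the north corner of $c$ weight $\alpha_c$, the south corner weight $\beta_c$, and the other two corners weight $1$. We call $r$ and $q$ the \emph{starred} regions. A \emph{state} is a choice of one corner at each crossing such that each unstarred region contains exactly one chosen corner and the starred regions contain none. Its weight is the product of the weights of its corners.

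\begin{thm}[\cite{kauf}, {\cite[Theorem 1]{kpw}}]
\label{thm:kauff}
Given a spanning tree $T$ of $G$, choose for each edge of $T$ or $T^*$ the corner at its end farther from $r$ or $q$ in that tree. This defines a bijection from spanning trees to states.
\end{thm}

An arrow selects its north corner if it points away from the star, and its south corner otherwise. Hence $P_{(D,r,q)}$ is the total weight of all states.

Let $A$ be the matrix, with rows indexed by crossings and columns by regions, that acts on a function $\nu$ of the regions by
\[
(A\nu)(c)=\alpha_c\,\nu(N_c)-\beta_c\,\nu(S_c)+\nu(W_c)+\nu(E_c).
\]
Deleting the columns $r$ and $q$ leaves a square matrix $A_{r,q}$. The next formula appears in \cite{bon}. We include the standard sign argument of Kasteleyn \cite{kas}.

\begin{lemma}
\label{lem:det}
We have $\det A_{r,q}=\pm P_{(D,r,q)}$.
\end{lemma}

\begin{proof}
The determinant is a sum of state weights, each multiplied by the sign of a permutation and by $-1$ for every south corner. We must show that all states get the same sign.

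States are matchings in the plane graph that joins each crossing to the surrounding regions, with one edge for each corner. This graph has one face for each arc of $D$, a quadrilateral exactly one of whose sides is a south corner. Two states differ along disjoint cycles. Take one such cycle, of length $2k$. The vertices $r$ and $q$ share a face, so one of the two disks bounded by the cycle contains neither. The $p$ vertices inside that disk are matched with one another, so $p$ is even. By Euler's formula the disk contains $p+k-1$ faces. Summing over these faces, we find that the number of south corners on the cycle is congruent to $k-1$ modulo $2$. This cancels the factor $(-1)^{k-1}$ by which the cycle changes the sign of the permutation.
\end{proof}

\section{Independence of the Root and Basepoint}
\label{sec:root}

\begin{prop}
\label{prop:root}
The polynomial $P_D=P_{(D,r,q)}$ is the same for all adjacent pairs $r,q$.
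\end{prop}

\begin{proof}
Let $\delta_k=x^{-1}-y^{-1}$ for even $k$ and $\delta_k=z-w$ for odd $k$. Put $i=\ind q$, and define $(f_k)_{k\in\Z}$ by
\[
f_i=0,\qquad f_{i+1}=1,\qquad f_{k+1}+\delta_kf_k+f_{k-1}=0.
\]
Then $f_{i-1}=-1$. By \eqref{eq:index}, the function $\nu(p)=f_{\ind p}$ satisfies $A\nu=0$. It vanishes at $q$ and equals $\pm1$ on every region adjacent to $q$.

So if $r'\ne r$ is also adjacent to $q$, then column $r'$ of $A$ equals plus or minus column $r$, plus a combination of the columns other than $r$, $r'$ and $q$. Hence $\det A_{r,q}=\pm\det A_{r',q}$. Lemma \ref{lem:det} now gives $P_{(D,r,q)}=P_{(D,r',q)}$, since both have nonnegative coefficients. The same argument moves $q$ while fixing $r$. Thus any two arcs bounding a common region give the same polynomial, and the result follows because $D$ is connected.
\end{proof}

\section{Independence of the Diagram}
\label{sec:diagram}

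A diagram is \emph{prime} if no circle meeting it transversely in two points has crossings on both sides. It is \emph{reduced} if no crossing has two corners in the same region. Let $\rho$ be the operation of turning a diagram or tangle over, by a half-turn about the vertical axis of the page. It preserves crossing signs, north corners and south corners, and hence all weights. In particular $P_{\rho D}=P_D$.

Write $D=(c,F_1,F_2)$ if $D$ is formed by stacking a crossing $c$ and two four-ended tangles from top to bottom, and joining the bottom of the stack to its top by two parallel strands. A \emph{flype} replaces $D$ by $D'=(\rho F_1,c',F_2)$, as in Figure \ref{fig:flype}. We will use the following classical results.

\begin{thm}
\label{thm:classical}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A reduced prime alternating diagram with at least one crossing represents a nontrivial prime link \cite{cro,men}.
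\item The prime summands of a non-split oriented link are unique up to order \cite{has}.
\item Two reduced prime alternating diagrams of the same oriented link are related by flypes and isotopies of $S^2$ \cite{mt}.
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\draw (-0.5,0.4)--(-0.5,0.9)--(0.5,1.9);
\draw (0.5,0.4)--(0.5,0.9)--(0.12,1.28);
\draw (-0.12,1.52)--(-0.5,1.9);
\draw (-0.8,-0.4) rectangle (0.8,0.4);
\draw (-0.5,-0.4)--(-0.5,-0.9);
\draw (0.5,-0.4)--(0.5,-0.9);
\node at (0,0) {$F_1$};
\node at (0,1.95) {$X$};
\node at (0,0.8) {$Y$};
\node at (0,-0.85) {$Z$};
\node at (-1.4,0.5) {$L$};
\node at (1.4,0.5) {$M$};
\node at (-0.5,1.4) {$c$};
\draw[->] (2.3,0.5)--(3.7,0.5);
\begin{scope}[xshift=6cm]
\draw (-0.5,-0.9)--(0.5,0.1)--(0.5,0.6);
\draw (0.5,-0.9)--(0.12,-0.52);
\draw (-0.12,-0.28)--(-0.5,0.1)--(-0.5,0.6);
\draw (-0.8,0.6) rectangle (0.8,1.4);
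\draw (-0.5,1.4)--(-0.5,1.9);
\draw (0.5,1.4)--(0.5,1.9);
\node at (0,1) {$\rho F_1$};
\node at (0,1.85) {$X$};
\node at (0,-0.95) {$Z$};
\node at (-1.4,0.5) {$L$};
\node at (1.4,0.5) {$M$};
\node at (-0.55,-0.35) {$c'$};
\end{scope}
\end{tikzpicture}
\caption{A flype replaces $U=(c,F_1)$ by $U'=(\rho F_1,c')$. The tangle $F_2$ lies outside the picture.}
\label{fig:flype}
\end{figure}

\begin{lemma}
\label{lem:flype}
If $D$ is a reduced prime alternating diagram and $D'$ is obtained from it by a flype, then $P_D=P_{D'}$.
\end{lemma}

\begin{proof}
Suppose $F_1$ or $F_2$ has disconnected projection. Then it has no crossings because $D$ is prime, and it consists of two vertical strands because $D$ is reduced. In this case $D'$ is $D$ or $\rho D$. We may therefore assume both tangles are connected.

Label the regions as in Figure \ref{fig:flype}. At each of the levels $X$, $Y$ and $Z$, record the directions of the left and right strands. The number of upward strands is the same at all three levels, and the records at $X$ and $Y$ differ by exchanging left and right. So the record at $Z$ agrees with the record at $X$ or at $Y$. As in \cite{bon}, we may assume it agrees at $X$. Indeed, $\rho D'$ is obtained from $D$ by flyping $c$ across $F_2$, and passing to that flype exchanges the roles of $X$ and $Y$.

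We can now join the top of $U$ to its bottom to obtain an oriented alternating diagram $\widehat U$. Closing $U'$ in the same way gives $\rho\widehat U$, with $c'=\rho c$.

A connected four-ended tangle with $k$ crossings has $k-1$ interior regions. So in any state, its chosen corners fill its interior regions and exactly one of its four outer regions. For an outer region $p$, let $u(p)$ be the total weight of the choices of corners in $U$ that fill the interior regions and $p$. Define $u'(p)$ for $U'$ and $v(p)$ for $F_2$ likewise. By Proposition \ref{prop:root} we may star $X$ and $L$, which gives
\[
P_D=u(M)v(Z)+u(Z)v(M),\qquad P_{D'}=u'(M)v(Z)+u'(Z)v(M).
\]
In the closures of $U$ and $U'$, the regions $X$ and $Z$ merge. Starring the merged region and $L$, we get
\[
u(M)=P_{\widehat U}=P_{\rho\widehat U}=u'(M).
\]
In a term of $u(Z)$, the crossing $c$ must use its lower corner in the picture, and $F_1$ fills its own interior regions and the region below it. In a term of $u'(Z)$, only $c'$ can fill $Z$. So $c'$ uses its lower corner, and $\rho F_1$ fills its own interior regions and the region below it. The operation $\rho$ matches these terms and preserves their weights, so $u(Z)=u'(Z)$.
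\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Let $D$ be an alternating diagram of $K$. A circle meeting $D$ in two points expresses it as a connected sum of alternating diagrams $D_1$ and $D_2$. Star the two regions that the circle passes through. A state of $D$ is then a pair of states of $D_1$ and $D_2$, so $P_D=P_{D_1}P_{D_2}$.

Repeating this, we cut $D$ into prime diagrams. A prime diagram that is not reduced has just one crossing, and a diagram with at most one crossing is an unknot with $P=1$. By Theorem \ref{thm:classical}(i) and (ii), the remaining factors represent the prime summands of $K$. By Theorem \ref{thm:classical}(iii) and Lemma \ref{lem:flype}, the polynomial of each factor depends only on the summand it represents.
\end{proof}

\section{Symmetry and Trapezoidality}
\label{sec:results}

\subsection{The symmetry conjecture}

The symmetry of $P$ follows from writing one quadratic form in two ways.

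\begin{proof}[Proof of Theorem \ref{thm:sym}]
Work over $\Q(x,y,z,w)$. In the matrix $A$, exchange $x$ with $y$ and $z$ with $w$, and then negate the unshaded columns and the rows of negative crossings. The resulting matrix $B$ is given by
\[
(B\nu)(c)=\beta_c\,\nu(N_c)-\alpha_c\,\nu(S_c)-\nu(W_c)-\nu(E_c),
\]
and $\det B_{r,q}=\pm P_K(y,x,w,z)$ by Lemma \ref{lem:det}. Factoring a difference of squares gives
\begin{align*}
\frac{(A\nu)(c)^2-(B\nu)(c)^2}{\alpha_c+\beta_c}
={}&(\alpha_c-\beta_c)\big(\nu(N_c)^2-\nu(S_c)^2\big)\\
&+2\big(\nu(N_c)-\nu(S_c)\big)\big(\nu(W_c)+\nu(E_c)\big).
\end{align*}
Sum over all crossings. The first terms on the right cancel by Lemma \ref{lem:balance}, because $\alpha_c-\beta_c$ depends only on the common color of $N_c$ and $S_c$. The second terms cancel too: the product of the values of $\nu$ on the two sides of an arc appears with a plus sign where the arc starts and a minus sign where it ends.

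Hence $A^\top\Lambda A=B^\top\Lambda B$, where $\Lambda$ is diagonal with entries $(\alpha_c+\beta_c)^{-1}$. Deleting the rows and columns $r,q$ and taking determinants gives $(\det A_{r,q})^2=(\det B_{r,q})^2$. The theorem follows, as $P_K$ has nonnegative coefficients.
\end{proof}

\subsection{A recursion over cycles}
\label{sec:cycle}

Let $H$ be an Eulerian digraph with $n$ vertices and $m$ edges. For a spanning tree $T$ and a vertex $v$, let $\wt_v(T)$ be the product of a factor $t$ for each edge of $T$ pointing away from $v$ and a factor $t^{-1}$ for each edge pointing toward $v$. Put $R_v=\sum_T\wt_v(T)$.

Fix a direction of travel on each cycle $C$. Let $\chi_C(e)$ be $1$ or $-1$ if $C$ traverses $e$ forward or backward, and $0$ if $e\notin C$. Put $\ell(C)=\sum_e\chi_C(e)$. Until root independence is proved, we root $H/C$ at the image of $C$.

\begin{lemma}
\label{lem:edge}
If $e$ is an edge from $u$ to $v$, then
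\begin{equation}
\label{eq:edge}
tR_v-t^{-1}R_u=\sum_C\chi_C(e)\big(t^{\ell(C)}-t^{-\ell(C)}\big)R_{H/C}.
\end{equation}
\end{lemma}

\begin{proof}
Reversing a cycle does not change its term, so we may assume that every cycle through $e$ traverses it forward. We compute $t\wt_v(T)-t^{-1}\wt_u(T)$ for each spanning tree $T$.

If $e\in T$, then moving the root from $u$ to $v$ changes the factor of $e$ from $t$ to $t^{-1}$ and changes no other factor. So $T$ contributes zero.

If $e\notin T$, let $C$ be the unique cycle in $T\cup\{e\}$. The path $C\setminus\{e\}$ runs from $v$ to $u$, so it contributes $t^{\ell(C)-1}$ to $\wt_v(T)$ and $t^{1-\ell(C)}$ to $\wt_u(T)$. The other edges of $T$ form a spanning tree $T'$ of $H/C$, and they contribute the weight of $T'$ to both. So $T$ contributes $t^{\ell(C)}-t^{-\ell(C)}$ times the weight of $T'$. Each pair $(C,T')$ with $e\in C$ arises from exactly one $T$.
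\end{proof}

\begin{prop}
\label{prop:cone}
The polynomial $R_H=R_v$ is independent of $v$, satisfies \eqref{eq:main}, and lies in $\mathcal C$.
\end{prop}

\begin{proof}
If $m=0$ then $R_H=1$, so suppose $m>0$. Each $\chi_C$ has the same sum over the edges entering a vertex $v$ as over the edges leaving it. The left side of \eqref{eq:edge}, viewed as a function of $e$, therefore has this property too. If $d$ is the common in-degree and out-degree of $v$, this says
\[
d\,(t+t^{-1})R_v=t^{-1}\sum_{u\to v}R_u+t\sum_{v\to u}R_u,
\]
where the sums run over edges. For real $t>0$, it expresses $R_v$ as an average, with positive weights, of the values at the neighbors of $v$. So if $v$ maximizes $R_v(t)$, then so do its neighbors. As $H$ is connected, $R_v$ does not depend on $v$.

Now sum \eqref{eq:edge} over all edges and divide by $t-t^{-1}$ to get
\[
m\,R_H=\sum_C\ell(C)\,[\ell(C)]\,R_{H/C}.
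\]
Each $H/C$ is Eulerian with fewer edges, so $R_{H/C}\in\mathcal C$ by induction. Also $\ell\,[\ell]=|\ell|\,[\,|\ell|\,]\in\mathcal C$ for every integer $\ell$. Hence $R_H\in\mathcal C$.
\end{proof}

For example, let $H$ have three vertices and one edge in each direction between every two of them. It has three directed digons, two directed triangles, and six triangles with $|\ell|=1$. The recursion reads
\[
6R_H=3\cdot2[2]\cdot2[2]+2\cdot3[3]+6[1].
\]
Thus $R_H=3[3]+3[1]=3t^2+6+3t^{-2}$, which accounts for the twelve spanning trees.

\subsection{Strictness}

Proposition \ref{prop:cone} shows that $R_H$ is symmetric and unimodal. To rule out a plateau away from the center, we compare $H$ with its one-edge contractions. Write $\gamma_j(H)$ for $\gamma_j(R_H)$.

\begin{lemma}
\label{lem:mono}
If $e$ is not a loop and $a\ge2$, then $\gamma_a(H)\ge\gamma_{a-1}(H/e)$.
\end{lemma}

\begin{proof}
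Replace $e$ by a directed path of $a$ edges to get an Eulerian digraph $H'$, and take the tail of $e$ as root. The spanning trees of $H'$ containing the whole path have total weight $t^aR_{H/e}$. Any other spanning tree consists of the path with one edge removed, together with a spanning tree of $H$ avoiding $e$. Removing the $i$th edge leaves a factor $t^{(i-1)-(a-i)}$, and these factors sum to $[a]$. The trees of $H$ avoiding $e$ have total weight $R_H-tR_{H/e}$. Therefore
\[
R_{H'}=t^aR_{H/e}+[a]\big(R_H-tR_{H/e}\big)=[a]R_H-[a-1]R_{H/e}.
\]
By \eqref{eq:cg}, $\gamma_1([a][b])$ is $1$ if $a=b$ and $0$ otherwise. So $\gamma_a(H)-\gamma_{a-1}(H/e)=\gamma_1(H')$, which is nonnegative by Proposition \ref{prop:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
A spanning tree has $n-1$ edges, so $\gamma_j(H)=0$ unless $j\in\{n,n-2,\dots\}$. Since $R_H$ is a nonzero element of $\mathcal C$ with integer coefficients, it remains to show that $\gamma_j(H)>0$ and $j<n$ imply $\gamma_{j+2}(H)>0$.

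A tree of weight $t^k$ has $(n-1+k)/2$ edges pointing away from the root and $(n-1-k)/2$ pointing toward it. Contracting each edge of each tree in turn, we get $\sum_eR_{H/e}=\partial R_H$. Here $e$ runs over the non-loop edges, and $\partial$ is the linear map
\[
\partial t^k=\frac{n-1+k}{2}\,t^{k-1}+\frac{n-1-k}{2}\,t^{k+1}.
\]
For $j\ge1$ we have
\[
\partial[j]=\frac{n-j}{2}\,[j+1]+\frac{n+j}{2}\,[j-1],
\]
since both sides have coefficient $(n-j)/2$ at $t^{\pm j}$ and coefficient $n$ at $t^{j-2},t^{j-4},\dots,t^{2-j}$. By Lemma \ref{lem:mono} and Proposition \ref{prop:cone}, it follows that
\[
m\,\gamma_{j+2}(H)\ \ge\ \sum_e\gamma_{j+1}(H/e)\ =\ \gamma_{j+1}(\partial R_H)\ \ge\ \frac{n-j}{2}\,\gamma_j(H).\qedhere
\]
\end{proof}

\subsection{Back to alternating links}

We finish with the trapezoidality theorem, repeated here for convenience.

\begin{restated}{thm:trap}
Let $K$ be an alternating link, and let $f$ be either $P_K(t^{-1},t,1,1)$ or $P_K(1,1,t^{-1},t)$. Then the even-degree coefficients of $f$ form a trapezoidal sequence, and so do the odd-degree coefficients.
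\end{restated}

\begin{proof}
First let $f=P_K(t^{-1},t,1,1)=\sum_Tt^{\iota_+(T)-\overline\iota_+(T)}$. Group the spanning trees $T$ of $G$ according to the set $I$ of their edges that are not arrows. For each $I$ that occurs, form $G_I$ from $G$ by contracting $I$ and deleting the remaining edges that are not arrows. The trees in the group of $I$ correspond to the spanning trees of $G_I$, and each arrow keeps its direction relative to the root. Hence
\[
f=\sum_IR_{G_I}.
\]
By Lemma \ref{lem:balance}, equally many arrows enter and leave each vertex of $G$. So the connected digraph $G_I$ is Eulerian. Let $n_I=|V(G)|-|I|$ be its number of vertices. By Theorem \ref{thm:euler}, $R_{G_I}$ lies in $\mathcal C$, and $J_I=\{j:\gamma_j(G_I)>0\}$ is a run containing $n_I$.

Any two spanning trees of $G$ are connected by exchanges of single edges, and an exchange alters $|I|$ by at most one. So the numbers $n_I$ fill an interval of integers, and those of a given parity form a run. The union of the corresponding runs $J_I$ is then a run as well. This union is exactly the set of $j$ of that parity with $\gamma_j(f)>0$, so Lemma \ref{lem:run} applies.

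The same argument for the trees $T^*$ of $G^*$ treats $P_K(1,1,t,t^{-1})$. This polynomial lies in $\mathcal C$, so it equals $P_K(1,1,t^{-1},t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alex} J.~W. Alexander, \emph{Topological invariants of knots and links}, Trans. Amer. Math. Soc. \textbf{30} (1928), 275--306.

\bibitem{bon} J.~Boninger, \emph{An Alexander polynomial refinement for alternating links, with trapezoidal properties}, arXiv:2608.28484 (2026).

\bibitem{cro} R.~Crowell, \emph{Genus of alternating link types}, Ann. of Math. (2) \textbf{69} (1959), 258--275.

\bibitem{fox} R.~H. Fox, \emph{Some problems in knot theory}, Topology of 3-manifolds and related topics, Prentice-Hall, 1962, pp.~168--176.

\bibitem{gy1} Y.~Gao and T.~Yuan, \emph{Trapezoidality of flat arrangement polynomials}, arXiv:2608.21855 (2026).

\bibitem{gy2} Y.~Gao and T.~Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651 (2026).

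\bibitem{hmv24} E.~S. Hafner, K.~M\'esz\'aros and A.~Vidinas, \emph{Log-concavity of the Alexander polynomial}, Int. Math. Res. Not. (2024); arXiv:2303.04733.

\bibitem{hmv25} E.~S. Hafner, K.~M\'esz\'aros and A.~Vidinas, \emph{On the Alexander polynomial of special alternating links}, arXiv:2401.14927 (2024).

\bibitem{has} Y.~Hashizume, \emph{On the uniqueness of the decomposition of a link}, Osaka Math. J. \textbf{10} (1958), 283--300.

\bibitem{kmp} T.~K\'alm\'an, K.~M\'esz\'aros and A.~Postnikov, \emph{Trapezodial property of the generalized Alexander polynomial}, arXiv:2504.20967 (2025).

\bibitem{kas} P.~W. Kasteleyn, \emph{Graph theory and crystal physics}, Graph theory and theoretical physics, Academic Press, 1967, pp.~43--110.

\bibitem{kauf} L.~H. Kauffman, \emph{Formal knot theory}, Mathematical Notes 30, Princeton University Press, 1983.

\bibitem{kpw} R.~W. Kenyon, J.~G. Propp and D.~B. Wilson, \emph{Trees and matchings}, Electron. J. Combin. \textbf{7} (2000), R25.

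\bibitem{lee} C.~W. Lee, \emph{Winding numbers and the generalized lower-bound conjecture}, Discrete and computational geometry, DIMACS Series 6, Amer. Math. Soc., 1991, pp.~209--219.

\bibitem{mcm} P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem{men} W.~Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{mt} W.~Menasco and M.~Thistlethwaite, \emph{The classification of alternating links}, Ann. of Math. (2) \textbf{138} (1993), 113--171.

\bibitem{mset} K.~M\'esz\'aros and L.~Setiabrata, \emph{Polytopal palindromicity and the many gifts of trimmed graphical zonotopes}, arXiv:2611.39047 (2026).

\bibitem{ms03} K.~Murasugi and A.~Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. \textbf{31} (2003), 440--462.

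\bibitem{set} L.~Setiabrata, \emph{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055 (2026).

\bibitem{wel} E.~Welzl, \emph{Entering and leaving $j$-facets}, Discrete Comput. Geom. \textbf{25} (2001), 351--364.

\end{thebibliography}

\end{document}
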